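\documentclass{amsart}
\usepackage{amsthm, amssymb, amsfonts}
\usepackage[margin=1.0in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\fp}{\mathbb{F}_p}
\newcommand{\zp}{\mathbb{Z}_p}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Sur}{\mathrm{Sur}}
\newcommand{\cok}{\mathrm{cok}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\numberwithin{equation}{section}

\begin{document}

\title[Random $p$-adic matrices with stairs of zeros]{A short proof of Cohen--Lenstra universality for random $p$-adic matrices with stairs of zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kang, Lee and Yu proved that the cokernel of a random $p$-adic matrix with $k$-step stairs of zeros and independent $\epsilon$-balanced entries elsewhere converges to the Cohen--Lenstra distribution, provided that the gap between the stairs and the antidiagonal tends to infinity. We give a self-contained proof of this theorem which consists of two union bounds and one Fourier inversion. It uses neither the moment method nor Wood's universality theorem. It also gives the rectangular and integral versions of the theorem and the convergence of the moments, and it allows the number of steps to grow. In a separate last section, we shorten the same authors' construction of sparse Haar-random matrices and deduce their conjecture on the minimal number of random entries.
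\end{abstract}
\maketitle

%-----------------------------------------
\section{Introduction} \label{Sec1}

Let $p$ be a prime and $t \ge 0$ an integer. For a finite abelian $p$-group $G$, put
$$
\mu_{p,t}(G) := \frac{1}{|\Aut(G)||G|^t}\prod_{i=1}^{\infty}(1-p^{-i-t}).
$$
Cohen and Lenstra \cite{CL84} predicted that, for odd $p$, the $p$-parts of the class groups of imaginary and real quadratic fields are distributed according to $\mu_{p,0}$ and $\mu_{p,1}$ respectively. The connection with random matrices goes back to the following result.

\begin{thm}[Friedman--Washington \cite{FW89}] \label{thm:FW}
If $H_n$ is a Haar-random $n \times n$ matrix over $\zp$, then $\bP(\cok(H_n) \cong G) \to \mu_{p,0}(G)$ for every finite abelian $p$-group $G$.
\end{thm}

Fix $0<\epsilon<1$. A random element of $\Z$, $\zp$ or $\Z/a\Z$ is called \emph{$\epsilon$-balanced} if, modulo each maximal ideal, it takes no value with probability greater than $1-\epsilon$.

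\begin{thm}[Wood \cite{Woo19}] \label{thm:Wood}
The conclusion of Theorem \ref{thm:FW} holds for every sequence of random $n \times n$ matrices over $\zp$ with independent $\epsilon$-balanced entries.
\end{thm}

Kang, Lee and Yu \cite{KLY24} showed that the limit is unchanged when a large stair-shaped region is filled with zeros. Write $[r] := \{1, \ldots, r\}$. Given nonnegative integers $\alpha_n^{(l)}$ and $\beta_n^{(l)}$ for $1 \le l \le k$, where $k \ge 1$, the corresponding \emph{stairs} are the set of positions
$$
Z_n := \bigcup_{l=1}^{k} \, [\alpha_n^{(l)}] \times [\beta_n^{(l)}].
$$
We call a random matrix \emph{$\epsilon$-balanced outside $Z_n$} if all its entries are independent and those in positions outside $Z_n$ are $\epsilon$-balanced.

\begin{thm}[Kang--Lee--Yu {\cite[Theorems 1.7 and 7.3]{KLY24}}] \label{thm:KLY}
Fix $k$, and let $M_n$ be a random $n \times n$ matrix over $\zp$ which is zero on $Z_n$ and $\epsilon$-balanced outside $Z_n$. If $n-\alpha_n^{(l)}-\beta_n^{(l)} \to \infty$ for each $1 \le l \le k$, then $\bP(\cok(M_n) \cong G) \to \mu_{p,0}(G)$ for every finite abelian $p$-group $G$.
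\end{thm}

The original proof occupies Sections 7--9 of \cite{KLY24}. It computes the moments of the cokernel by sorting surjections according to their depth on each step. This requires a hierarchy of constants, an induction on $k$ and a passage to the transpose. It also relies on Wood's moment estimate and on her theorem that the moments determine the limit.

Two later papers recover special cases, again through moments. Rajagopal's theorem on band matrices \cite[Theorem 1.5]{Raj26} gives Theorem \ref{thm:KLY} when all the gaps $n-\alpha_n^{(l)}-\beta_n^{(l)}$ are at least $(\log n)^{1+\delta}$ for some $\delta>0$, and it permits arbitrary entries on $Z_n$. Jang, Kaplan, Lee and Yu \cite[Theorem 2.3]{JKLY26} treat arbitrary stairs when the random entries are Haar-random. We know of no earlier proof of the full statement other than the original one.

\subsection{Main results} \label{Sub11}

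Our purpose is to give a short proof of Theorem \ref{thm:KLY}. The argument yields the following form of it, in which $k$ may depend on $n$ and the entries on $Z_n$ need not vanish.

\begin{thm} \label{thm:main}
Fix $\epsilon$ and $t$. Let $M_n$ be a random $n \times (n+t)$ matrix over a ring $\mathcal{R}$ which is $\epsilon$-balanced outside $Z_n$, and suppose that
\begin{equation} \label{eq:hyp}
\Delta_n := \sum_{l=1}^{k} (1-\epsilon)^{n-\alpha_n^{(l)}-\beta_n^{(l)}} \longrightarrow 0 \qquad (n \to \infty).
\end{equation}
\begin{enumerate}
\item If $\mathcal{R}=\zp$ and $G$ is a finite abelian $p$-group, then
$$
\lim_{n \to \infty} \bP(\cok(M_n) \cong G) = \mu_{p,t}(G).
$$
\item If $\mathcal{R}=\Z$, $G$ is a finite abelian group with Sylow subgroups $G(p)$, and $T$ is a finite set of primes which includes those dividing $|G|$, then
$$
\lim_{n \to \infty} \bP(\cok(M_n) \otimes \zp \cong G(p) \text{ for all } p \in T) = \prod_{p \in T}\mu_{p,t}(G(p)).
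$$
\item If $\mathcal{R}=\Z/a\Z$ with $a \ge 2$ and $G$ is a finite abelian group with $aG=0$, then
$$
\lim_{n \to \infty} \bE(\#\Sur(\cok(M_n),G)) = |G|^{-t}.
$$
\end{enumerate}
\end{thm}

For fixed $k$, condition \eqref{eq:hyp} says exactly that each gap tends to infinity. Hence Theorem \ref{thm:main} contains Theorem \ref{thm:KLY} together with its variants \cite[Theorems 7.5, 10.1, 10.3 and 10.4]{KLY24}. Taking $k=1$ and $\alpha_n^{(1)}=\beta_n^{(1)}=0$ recovers Theorem \ref{thm:Wood}. For square Haar-random matrices with stairs of zeros, one can take $1-\epsilon=1/p$, and \eqref{eq:hyp} becomes the necessary and sufficient condition of \cite[Theorem 2.3]{JKLY26}.

The other long proof in \cite{KLY24} concerns sparse matrices, and it can be shortened too. Let $\Sigma_n=(\sigma_{n,1}, \ldots, \sigma_{n,n})$ be a tuple of subsets of $[n]$, and put $|\Sigma_n| := \sum_j |\sigma_{n,j}|$. Let $X_n$ be the $n \times n$ matrix over $\zp$ with independent Haar-random entries at the positions $(i,j)$ with $i \in \sigma_{n,j}$, and zeros elsewhere.

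\begin{thm} \label{thm:sparse}
\leavevmode
\begin{enumerate}
\item Let $1 \le d_n \le n$ be integers with $d_n-\log_p n \to \infty$. One can choose $\Sigma_n$ so that $1 \le |\sigma_{n,j}| \le d_n$ for all $j$, $\bigcup_j \sigma_{n,j}=[n]$, and $\bE(\#\Sur(\cok(X_n),\Z/p\Z)) \to 1$.
\item Let $n \le b_n \le n^2$ be integers with $b_n/n-\log_p n \to \infty$. One can choose $\Sigma_n$ so that $|\Sigma_n|=b_n$ and $\bP(\cok(X_n) \cong G) \to \mu_{p,0}(G)$ for every finite abelian $p$-group $G$.
\end{enumerate}
\end{thm}

Part (1) is \cite[Theorem 1.5]{KLY24}. Part (2) is \cite[Conjecture 1.4]{KLY24}, which to our knowledge has not been proved before. Its growth condition is necessary by \cite[Theorem 4.1]{KLY24}. M\'esz\'aros \cite{Mes24} had obtained convergence with $(2+o(1))n\log_p n$ random entries.

\subsection{The method and its sources} \label{Sub12}

We work over $R=\Z/a\Z$ and reveal the first $n-m$ columns, where $m$ is large but \emph{fixed}. One union bound shows that the quotient of $R^n$ by these columns is very likely to be $R^m$. A second shows that, with probability tending to $1$, no nonzero vector of bounded weight is orthogonal to all of them. The remaining $m+t$ columns miss the stairs, so their images in the quotient are then nearly uniform. The cokernel is therefore close in law to that of a uniform $m \times (m+t)$ matrix.

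The ingredients are known. Revealing columns in turn, with Odlyzko's bound \cite{Odl88} and a separate treatment of sparse normal vectors, is a standard approach to singularity problems. It was used over finite fields by Kahn and Koml\'os \cite{KK01}, and for cokernels by Maples \cite{Map13} and by Nguyen and Wood \cite{NW22}. Lvov \cite{Lvo26} proves universality for i.i.d.\ entries by showing that a new column equidistributes modulo the others. Shen \cite{She26} combines exposure with non-sparsity conditions for matrices with symmetries. Our Fourier step is Wood's estimate for codes \cite[Lemmas 2.1 and 2.2]{Woo19}, applied only to the quotient map. For Haar-random entries and $k=1$, the elimination of a block of full rank appears in \cite[Proposition 2.3]{KLY24}.

What we add is the observation that, once $m$ is fixed, the crudest forms of these tools suffice for the stairs. Equidistribution is needed only in a group of bounded order, so only normal vectors of bounded weight must be excluded. This can be done however slowly the gaps grow.

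\subsection{Outline of the paper} \label{Sub13}

Section \ref{Sec2} recalls three standard lemmas, with proofs. In Section \ref{Sec3} we prove parts (1) and (2) of Theorem \ref{thm:main}, which completes the proof of Theorem \ref{thm:KLY}. The remaining sections are supplements: Section \ref{Sec4} deduces part (3), and Section \ref{Sec5} proves Theorem \ref{thm:sparse}.

%-----------------------------------------
\section{Preliminaries} \label{Sec2}

\subsection{Notation and terminology} \label{Sub21}

\begin{itemize}
\item We put $\rho := 1-\epsilon$. For an integer $a \ge 2$, we put $R := \Z/a\Z$ and fix a primitive complex $a$-th root of unity $\zeta$.
\item The \emph{weight} $\wt(v)$ of a vector $v$ is the number of its nonzero coordinates.
\item $U_m$ is a uniformly random $m \times (m+t)$ matrix over $R$.
\item For random finite abelian groups $C$ and $C'$, we write $\dtv(C,C')$ for the supremum of $|\bP(C \in S)-\bP(C' \in S)|$ over all sets $S$ of isomorphism classes.
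\end{itemize}

\subsection{Auxiliary results} \label{Sub22}

\begin{lem}[Odlyzko's bound] \label{lem:odl}
Let $X \in \fp^n$ have independent coordinates, at least $c$ of which are $\epsilon$-balanced. Then $\bP(X \in W) \le \rho^{c-\dim W}$ for every subspace $W \subseteq \fp^n$.
\end{lem}

\begin{proof}
There are $\dim W$ coordinates which determine all the others on $W$. Condition on these coordinates of $X$. For $X$ to lie in $W$, each of at least $c-\dim W$ remaining balanced coordinates must take a prescribed value.
\end{proof}

\begin{lem} \label{lem:bal}
There is $\theta=\theta(a,\epsilon) \in (0,1)$ such that, for every $\epsilon$-balanced $\xi \in R$ and all $v, b \in R$ with $v \ne 0$,
$$
\bP(v\xi=b) \le \rho \qquad \text{and} \qquad |\bE(\zeta^{v\xi})| \le \theta.
$$
\end{lem}

\begin{proof}
The annihilator of $v$ lies in a maximal ideal, and all solutions of $vx=b$ are congruent modulo that ideal. This gives the first bound. The laws of random elements $\eta \in R$ with all atoms at most $\rho$ form a compact set. On this set the continuous function $|\bE(\zeta^{\eta})|$ is less than $1$, since $\zeta^{\eta}$ is not constant. This gives the second bound.
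\end{proof}

The last lemma is the rectangular form of Theorem \ref{thm:FW}, with the usual proof.

\begin{lem} \label{lem:haar}
If $H$ is a Haar-random $m \times (m+t)$ matrix over $\zp$ and $G$ is a finite abelian $p$-group, then $\bP(\cok(H) \cong G) \to \mu_{p,t}(G)$ as $m \to \infty$.
\end{lem}

\begin{proof}
There are $\#\Sur(\zp^m,G)/|\Aut(G)|$ submodules $L \subseteq \zp^m$ with $\zp^m/L \cong G$, and each is free of rank $m$. All columns of $H$ lie in a given $L$ with probability $|G|^{-m-t}$. Conditionally on this, they are independent and Haar-random in $L$. They generate $L$ exactly when they span $L/pL$, which has conditional probability $\prod_{i=1}^m(1-p^{-i-t})$. Now sum over $L$ and use $\#\Sur(\zp^m,G)/|G|^m \to 1$.
\end{proof}

%-----------------------------------------
\section{The universality theorem} \label{Sec3}

Let $M$ be a random $n \times (n+t)$ matrix over $R$ which is $\epsilon$-balanced outside $Z_n$, and assume \eqref{eq:hyp}. We abbreviate $\alpha_l := \alpha_n^{(l)}$ and $\beta_l := \beta_n^{(l)}$, and put
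$$
g := \min_{1 \le l \le k}(n-\alpha_l-\beta_l) \le n.
$$
Since $\rho^g \le \Delta_n$, we have $g \to \infty$. Fix positive integers $m$ and $w$, and take $n$ so large that $g>m$. Let $A$ be the submatrix formed by the first $n-m$ columns of $M$. As $\beta_l \le n-g$ for all $l$, the other $m+t$ columns do not meet $Z_n$.

\begin{lem} \label{lem:col}
We have $\bP(\cok(A) \not\cong R^m) \le a(\rho^m+\Delta_n)/\epsilon$.
\end{lem}

\begin{proof}
Let $c_j$ be the number of positions of column $j$ outside $Z_n$. Either $c_j=n$, or $c_j=n-\alpha_l$ for some $l$ with $j \le \beta_l$. Summing geometric series gives
\begin{equation} \label{eq:geom}
\sum_{j=1}^{n-m}\rho^{c_j-j} \le \sum_{j=1}^{n-m}\rho^{n-j}+\sum_{l=1}^{k}\sum_{j=1}^{\beta_l}\rho^{n-\alpha_l-j} \le \frac{\rho^m+\Delta_n}{\epsilon}.
\end{equation}
Modulo a prime $p \mid a$, column $j$ lies in the span of the preceding columns with probability at most $\rho^{c_j-j}$, by Lemma \ref{lem:odl}. There are at most $a$ such primes. So, outside an event of probability at most $a(\rho^m+\Delta_n)/\epsilon$, the matrix $A$ has rank $n-m$ modulo all of them. In that case the $n-m$ diagonal entries in the Smith normal form of an integral lift of $A$ are prime to $a$, and hence $\cok(A) \cong R^m$.
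\end{proof}

\begin{lem} \label{lem:row}
The probability that $vA=0$ for some row vector $v \in R^n$ with $1 \le \wt(v) \le w$ tends to $0$ as $n \to \infty$.
\end{lem}

\begin{proof}
Let $r_i$ be the number of $j \in [n]$ with $(i,j) \notin Z_n$. Either $r_i=n$, or $r_i=n-\beta_l \ge \alpha_l+g$ for some $l$ with $i \le \alpha_l$. In both cases $r_i \ge (i+g)/2$. Thus row $i$ of $A$ has at least $(i+g)/2-m$ balanced entries.

There are at most $(ai)^w$ vectors $v$ of weight at most $w$ whose last nonzero coordinate is $v_i$. Fix one of them. If $A_{i,j}$ is balanced, then $(vA)_j=0$ with probability at most $\rho$, by Lemma \ref{lem:bal} applied conditionally on the rest of column $j$. Since the columns are independent, the probability in the statement is at most
$$
\sum_{i=1}^{n}(ai)^w\rho^{(i+g)/2-m} \le \rho^{g/2-m}\sum_{i=1}^{\infty}(ai)^w\rho^{i/2}.
$$
The last series converges and does not depend on $n$, while $g \to \infty$.
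\end{proof}

\begin{prop} \label{prop:compare}
For every $m \ge 1$,
$$
\limsup_{n \to \infty} \, \dtv(\cok(M),\cok(U_m)) \le a\rho^m/\epsilon.
$$
\end{prop}

\begin{proof}
Condition on a value of $A$ such that $Q := \cok(A)$ is isomorphic to $R^m$ and every nonzero $v$ with $vA=0$ has weight greater than $w$. Let $Y=(Y_1, \ldots, Y_{m+t}) \in Q^{m+t}$ consist of the images of the last $m+t$ columns of $M$. After choosing a basis of $Q$, we regard $Y$ as an $m \times (m+t)$ matrix over $R$. Then $\cok(M) \cong \cok(Y)$.

A nontrivial character $\chi$ of $Q$ pulls back to a character $x \mapsto \zeta^{vx}$ of $R^n$ with $v \ne 0$ and $vA=0$. The entries of the last $m+t$ columns are $\epsilon$-balanced, and they are independent of each other and of $A$. Lemma \ref{lem:bal} therefore gives
$$
|\bE(\chi(Y_j))| = \prod_{i=1}^{n}\bigl|\bE\bigl(\zeta^{v_iM_{i,n-m+j}}\bigr)\bigr| \le \theta^{w} \qquad (1 \le j \le m+t).
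$$
As the $Y_j$ are independent, $|\bE(\psi(Y))| \le \theta^w$ for every nontrivial character $\psi$ of $Q^{m+t}$. This group has order $N := a^{m(m+t)}$, so Fourier inversion gives $|\bP(Y=y)-1/N| \le \theta^w$ for every $y$. Hence the conditional law of $Y$ is within $N\theta^w$ of the law of $U_m$ in total variation.

Averaging over $A$ and using Lemmas \ref{lem:col} and \ref{lem:row} for the excluded values, we obtain
$$
\limsup_{n \to \infty} \, \dtv(\cok(M),\cok(U_m)) \le a\rho^m/\epsilon+N\theta^w.
$$
Since $N$ does not depend on $w$, the result follows by letting $w \to \infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1) and (2)]
In case (1), put $T=\{p\}$. In case (2), we may assume that $T$ is nonempty. Let $a := |G|\prod_{p \in T}p$, and let $M$ be the reduction of $M_n$ modulo $a$. For $p \in T$, the order of $\zp/a\zp$ exceeds $|G(p)|$. So a finitely generated $\zp$-module $C$, being a direct sum of cyclic modules, satisfies
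\begin{equation} \label{eq:detect}
C \cong G(p) \iff C/aC \cong G(p).
\end{equation}
The event in the theorem is therefore the event $\cok(M) \cong G$.

By the Chinese remainder theorem, the $p$-parts of $U_m$ for $p \in T$ are distributed as the reductions of independent Haar-random matrices over the rings $\zp$. By \eqref{eq:detect} and Lemma \ref{lem:haar},
$$
\lim_{m \to \infty}\bP(\cok(U_m) \cong G)=\prod_{p \in T}\mu_{p,t}(G(p)).
$$
Letting $m \to \infty$ in Proposition \ref{prop:compare} shows that $\bP(\cok(M) \cong G)$ has the same limit as $n \to \infty$.
\end{proof}

%-----------------------------------------
\section{Moments} \label{Sec4}

The convergence of the moments follows from Proposition \ref{prop:compare}, because Odlyzko's bound also supplies uniform integrability.

\begin{proof}[Proof of Theorem \ref{thm:main}(3)]
Write $M=M_n$, $q := |G|^2$ and $f(B) := \#\Sur(\cok(B),G)$ for a matrix $B$ over $R$. For a prime $p \mid a$, let $\kappa_p$ be the number of $j \in [n]$ such that column $j$ of $M$ lies in the span of the preceding columns modulo $p$. Then $\dim(\cok(M) \otimes \fp) \le \kappa_p$. Hence $\cok(M)$ can be generated by $\max_{p \mid a}\kappa_p$ elements, and $f(M)^2 \le \sum_{p \mid a}q^{\kappa_p}$. Reveal the columns one at a time. Lemma \ref{lem:odl} and the estimate \eqref{eq:geom}, which also holds for $m=0$, give
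$$
\bE(q^{\kappa_p}) \le \prod_{j=1}^{n}(1+q\rho^{c_j-j}) \le \exp\bigl(q(1+\Delta_n)/\epsilon\bigr).
$$
The same argument applies to $U_m$, all of whose entries are $\frac12$-balanced. Thus $\bE(f(M)^2)$ and $\bE(f(U_m)^2)$ are bounded by a constant $K$ independent of $n$ and $m$.

For $L>0$ we have $0 \le f-\min(f,L) \le f^2/L$, so
$$
|\bE(f(M))-\bE(f(U_m))| \le L \cdot \dtv(\cok(M),\cok(U_m))+K/L.
$$
Each surjection $R^m \to G$ kills all the columns of $U_m$ with probability $|G|^{-m-t}$. Hence $\bE(f(U_m))=\#\Sur(R^m,G)|G|^{-m-t}$, which tends to $|G|^{-t}$. Now apply Proposition \ref{prop:compare}, letting $n$, $m$ and $L$ tend to infinity in this order.
\end{proof}

\begin{rmk}
In Theorem \ref{thm:main}(2), the group $\cok(M_n)$ is finite with probability tending to $1$, so $\cok(M_n) \otimes \zp$ may be replaced by the Sylow $p$-subgroup. Indeed, an infinite cokernel has at least $2^{h-1}$ surjections onto $\Z/2^h\Z$. By part (3) and Markov's inequality, this has probability at most $2^{1-h}+o(1)$ for each $h \ge 1$.
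\end{rmk}

%-----------------------------------------
\section{The minimal number of random entries} \label{Sec5}

This section proves Theorem \ref{thm:sparse}. Let $\overline{X_n}$ be the reduction of $X_n$ modulo $p$. For $x \in \fp^n$, let $\Gamma(x)$ be the union of the sets $\sigma_{n,j}$ with $x_j \ne 0$, so that $\bP(\overline{X_n}x=0)=p^{-|\Gamma(x)|}$. Define
\begin{equation} \label{eq:D}
D(\Sigma_n) := \sum_{x \ne 0}\bigl(p^{-|\Gamma(x)|}-p^{-n}\bigr) = p^{-n}\,\#\bigl\{(x,y) \in (\fp^n \setminus \{0\})^2 : y \text{ vanishes on } \Gamma(x)\bigr\}.
\end{equation}
The terms of the sum are nonnegative, and they do not increase when the sets $\sigma_{n,j}$ are enlarged. Surjections $\cok(X_n) \to \Z/p\Z$ correspond to nonzero vectors in the left kernel of $\overline{X_n}$, which has the same size as the right kernel. Therefore
\begin{equation} \label{eq:Dmoment}
\bE(\#\Sur(\cok(X_n),\Z/p\Z))=1-p^{-n}+D(\Sigma_n).
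\end{equation}

The ideas of taking a random regular bipartite multigraph and of using the symmetry between its two sides come from \cite[Section 5]{KLY24}. We replace the expansion estimates used there by a direct bound on the mean of $D(\Sigma_n)$. We use Hoeffding's inequality \cite{Hoe63}: a binomial random variable with $n$ trials exceeds its mean by at least $\eta n$, where $\eta>0$, with probability at most $\exp(-2\eta^2n)$.

\begin{prop} \label{prop:sparse}
Let $d_n$ be positive integers with $d_n-\log_p n \to \infty$. There are tuples $\Sigma_n$ with $1 \le |\sigma_{n,j}| \le d_n$, $\bigcup_j\sigma_{n,j}=[n]$ and $D(\Sigma_n) \to 0$.
\end{prop}

\begin{proof}
By decreasing $d=d_n$, we may assume that $d=O(\log n)$. Let $\pi_1, \ldots, \pi_d$ be independent uniform permutations of $[n]$, and put $\sigma_{n,j} := \{\pi_1(j), \ldots, \pi_d(j)\}$. The first two conditions always hold, so it is enough to show that $\bE(D(\Sigma_n)) \to 0$.

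If $\wt(x)=s$ and $\wt(y)=u$, then $y$ vanishes on $\Gamma(x)$ with probability $\bigl(\binom{n-u}{s}/\binom{n}{s}\bigr)^d$. This expression is symmetric in $s$ and $u$, and it is at most $(1-u/n)^{ds}$. Let $z(y) := 1-\wt(y)/n$ be the proportion of zero coordinates of $y$. Then \eqref{eq:D} gives
$$
\bE(D(\Sigma_n)) \le 2p^{-n}\sum_{y \ne 0} \ \sum_{1 \le \wt(x) \le \wt(y)} z(y)^{d\,\wt(x)}.
$$
The inner sum is at most $(1+(p-1)z(y)^d)^n-1 \le \exp(pnz(y)^d)-1$. Fix $0<\delta<1/2$ with $(ep/\delta)^{\delta} \le p^{1/3}$. Every $y$ lies in one of the following ranges.
\begin{enumerate}
\item $z(y) \le (1+1/d)/p$. Here $z(y)^d \le ep^{-d}$, so these $y$ contribute at most $2(\exp(enp^{1-d})-1)$. This tends to $0$ because $np^{-d} \to 0$.
\item $(1+1/d)/p<z(y) \le 1-\delta$. By Hoeffding's inequality, there are at most $p^n\exp(-2n/(pd)^2)$ such $y$. They contribute at most
$$
2\exp\bigl(-2n/(pd)^2+pn(1-\delta)^d\bigr).
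$$
Since $d \to \infty$, this is eventually at most $2\exp(-n/(pd)^2)$, which tends to $0$ because $d=O(\log n)$.
\item $z(y)>1-\delta$. Here both $x$ and $y$ have weight less than $\delta n$. There are at most $p^{\delta n}\sum_{s \le \delta n}\binom{n}{s} \le (ep/\delta)^{\delta n} \le p^{n/3}$ such vectors, so the contribution is at most $2p^{-n/3}$. \qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sparse}]
Part (1) follows from Proposition \ref{prop:sparse} and \eqref{eq:Dmoment}.

For part (2), it is enough to define $\Sigma_n$ for large $n$. Put
$$
m := \left\lfloor \tfrac12(b_n/n-\log_p n) \right\rfloor \qquad \text{and} \qquad d_n := \lfloor b_n/n \rfloor-m.
$$
Then $m \le n/2$, $m \to \infty$ and $d_n-\log_p n \to \infty$. Take the tuple given by Proposition \ref{prop:sparse} and replace its last $m$ sets by $[n]$. It now has at most $nd_n+nm \le b_n$ positions. Add further positions arbitrarily until there are exactly $b_n$, and call the result $\Sigma_n$. We have only enlarged the sets, so $D(\Sigma_n) \to 0$.

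Let $A$ consist of the first $n-m$ columns of $X_n$. The probability that these columns are linearly dependent modulo $p$ is at most
$$
\sum_{\substack{x \ne 0 \\ x_j=0 \text{ for } j>n-m}} p^{-|\Gamma(x)|} \le D(\Sigma_n)+p^{-m} \longrightarrow 0.
$$
Condition on a value of $A$ whose columns are independent modulo $p$. Then $\cok(A) \cong \zp^m$. The last $m$ columns of $X_n$ are independent and Haar-random in $\zp^n$, so their images in $\cok(A)$ are independent and Haar-random as well. Thus $\cok(X_n)$ is conditionally distributed as the cokernel of a Haar-random $m \times m$ matrix. Since $m \to \infty$, Lemma \ref{lem:haar} completes the proof.
\end{proof}

%-----------------------------------------
\end{document}
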